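\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nr}{\mathrm{n}}
\newcommand{\fr}{\mathrm{f}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Boundary limits of the generalized Rosenblatt process]{All boundary limits of the generalized Rosenblatt process, with rates of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

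\begin{abstract}
The generalized Rosenblatt process $Z_\gamma$ of order $q$ is indexed by the points of an open simplex $\Delta\subset\RR^q$. For every $q$, we find all its limits as $\gamma$ tends in an arbitrary way to an arbitrary boundary point $\gamma^*$. Each limit is either a process of lower order multiplied by an independent Wick product of Gaussian variables, or a Brownian motion with an explicit random variance. The convergence is stable and functional. Jointly with the driving noise, the approximation error is $O(|\gamma-\gamma^*|^{1/2})$ in Wasserstein distance for the uniform norm, and this rate is sharp on each of the $q+1$ open faces. This extends the theorems of Bell and Nualart, which concern the open faces, and those of Bai and Taqqu, which concern $q=2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $q\ge2$ and a Brownian motion $W=\{W_x,\ x\in\RR\}$ with $W_0=0$. The {\it generalized Rosenblatt process}, also called the generalized Hermite process, is
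\begin{equation}\label{Z}
Z_\gamma(t)=A_\gamma\int_{\RR^q}\Big(\int_0^t\prod_{i=1}^q(s-x_i)_+^{\gamma_i}\,ds\Big)dW_{x_1}\cdots dW_{x_q},\qquad t\ge0,
\end{equation}
where $A_\gamma>0$ is determined by $E[Z_\gamma(1)^2]=1$. In the coordinates
\[
a_i=-1-2\gamma_i\quad(1\le i\le q),\qquad a_0=1-a_1-\cdots-a_q,
\]
the admissible exponents form the open simplex $\Delta=\{\gamma:a_0,a_1,\dots,a_q>0\}$. The process has stationary increments and is self-similar of index $(1+a_0)/2$. The same formula with $q=1$ gives a fractional Brownian motion. The case $q=2$ is due to Maejima and Tudor \cite{MT} and contains the Rosenblatt process of Taqqu \cite{Ta}. By an {\it open face} of $\Delta$ we mean the set of boundary points where one given coordinate $a_i$ vanishes and no other does.

For $q=2$, Bai and Taqqu \cite{BT} found the weak limits of $Z_\gamma$ at the three sides and the three corners of the triangle. Rates for the single variable $Z_\gamma(1)$, again with $q=2$, were studied in \cite{BT,AAPS,Ga,AET}. For general $q$, Bell and Nualart \cite{BN} proved that if $a_1\to0$ while $\gamma_2,\dots,\gamma_q$ stay fixed, then $Z_\gamma(t)$ converges stably to $\eta Z_{\gamma_2,\dots,\gamma_q}(t)$, with $\eta$ standard normal and independent of $W$. They also obtained a Brownian limit on the open face $a_0=0$, and indicated functional versions and rates at a fixed time. The case of equal exponents is treated by Araya and Tudor \cite{AT}. To our knowledge, the rest of the boundary has not been described for any $q\ge3$, and no rate on path space is known even for $q=2$.

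Our purpose is to treat the whole boundary, with no condition on how it is approached. Given $\gamma^*\in\partial\Delta$, we construct an explicit process $L_\gamma$, which depends on $\gamma$ only through the ratios of those coordinates that vanish at $\gamma^*$. Theorem \ref{main} states that
\[
\dd_p(Z_\gamma,L_\gamma)\le C|\gamma-\gamma^*|^{1/2}\qquad\text{for all }\gamma\in\Delta,
\]
where $\dd_p$ is the $p$-Wasserstein distance, for the uniform norm, between the joint laws with $W$. It also shows that the exponent $1/2$ is optimal at every point of every open face. The process $L_\gamma$ is built from Gaussian variables $\eta_j$, one for each exponent tending to $-\frac12$, with covariances $2\sqrt{a_ia_j}/(a_i+a_j)$. If $a_0$ stays away from zero, $L_\gamma$ is their normalized Wick product times a process of lower order. If $a_0\to0$, it is a Brownian motion whose variance is a polynomial in the $\eta_j$. Two consequences are the list of all stable limits (Corollary \ref{all}) and an exact criterion for the central limit theorem: $Z_\gamma$ tends to a Brownian motion if and only if $a_0/\min_{i\ge1}a_i\to0$ (Corollary \ref{clt}).

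The proof starts from the observation of Bai and Taqqu \cite[Remark 2.1]{BT} that a factor whose exponent is near $-\frac12$ acts like a frozen Gaussian variable. When $a_0\to0$ this is only partly true, because the same factor also fluctuates at very small scales. We handle those scales with a quantitative invariance principle for multiple integrals (Theorem \ref{inv}). It rests on the bound of Wasserstein distances by Stein kernels due to Ledoux, Nourdin and Peccati \cite{LNP}; see \cite{CL} for recent finite-dimensional bounds on Wiener chaos. To reach the sharp rate in the uniform norm, we replace the Stein kernel by a matrix that is triangular in the Haar basis.

\section{Preliminaries}

\subsection{Multiple stochastic integrals}
The facts on Wiener chaos used below can be found in \cite{NP,Nu}. We write $W(h)$ for the Wiener integral of $h$, $I_d(f)$ for the multiple integral of the symmetrization $\tilde f$ of $f\in L^2(\RR^d)$, and $f\otimes_rg$ for the contraction of $r$ variables of two symmetric kernels. The norm of $L^2(\RR^d)$ is $\|\cdot\|$ and that of $L^p(\Omega)$ is $\|\cdot\|_p$. We have
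\begin{equation}\label{iso}
E[I_d(f)I_d(g)]=\sum_\pi\langle f,g\circ\pi\rangle,
\end{equation}
where $\pi$ permutes the variables. If $\mathcal E$ is a closed subspace of $L^2(\RR)$, then
\begin{equation}\label{fact}
I_{d+d'}(f\otimes g)=I_d(f)I_{d'}(g)\qquad\text{for }f\in\mathcal E^{\otimes d},\ g\in(\mathcal E^\perp)^{\otimes d'}.
\end{equation}

Let $(\eta_j)_{j\in J}$ be a centered Gaussian vector with covariance matrix $R$, and let $S,S'\subset J$. We denote Wick products by
\[
\eta_S={:}\prod_{j\in S}\eta_j{:}\,,\qquad \eta_{S,S'}={:}\prod_{j\in S}\eta_j\prod_{j\in S'}\eta_j{:}\,.
\]
They are polynomials in $\eta$ and the entries of $R$. Let $R_{S,S'}$ be the submatrix with rows $S$ and columns $S'$, and let $\per$ denote the permanent. Empty products and permanents equal $1$. Then $E[\eta_S\eta_{S'}]$ equals $\per R_{S,S'}$ if $|S|=|S'|$ and zero otherwise, and the product formula gives
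\begin{equation}\label{wick}
\eta_J^2=\sum_{|S|=|S'|}\per(R_{J\setminus S,J\setminus S'})\,\eta_{S,S'}.
\end{equation}

By hypercontractivity, all $L^p$ norms are equivalent on the sum of the first $q$ chaoses. With Kolmogorov's criterion, this shows that a process $X$ in that sum, with $X(0)=0$ and $\|X(t)-X(s)\|_2\le\lambda|t-s|^{1/4}$ on $[0,1]$, has a continuous version satisfying
\begin{equation}\label{kol}
\Big\|\sup_{t\le1}|X(t)|\Big\|_p\le C_{p,q}\lambda .
\end{equation}

\subsection{Malliavin calculus and Wasserstein distances}
Let $D$ be the Malliavin derivative. For centered variables $F$ and $G=\sum_dI_d(g_d)$ with finite chaos expansions, put $\Gamma(F,G)=\sum_dd^{-1}\langle DF,DI_d(g_d)\rangle$. Then $E[\Gamma(F,G)]=E[FG]$. For a vector $F$ of such variables and $\varphi\in C^1_b$,
\begin{equation}\label{ibp}
E[G\varphi(F)]=\sum_iE[\partial_i\varphi(F)\,\Gamma(F_i,G)].
\end{equation}
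For symmetric kernels, the product formula yields
\begin{equation}\label{var}
\Var\Gamma(I_d(f),I_{d'}(g))\le C_{d,d'}\sum_{1\le r\le d\wedge d',\ r<d\vee d'}\|f\otimes_rg\|^2.
\end{equation}

For random elements $F,G$ of a separable Banach space with norm $|\cdot|$, let $\mathcal W_p(F,G)$ be the infimum of $\|\,|F'-G'|\,\|_p$ over all couplings $(F',G')$ of their laws. The function $\mathcal W_p^p$ is jointly convex under mixtures of laws \cite[Theorem 4.8]{Vi}. For continuous processes $X,Y$, defined on extensions of the probability space of $W$, we set
\[
\dd_p(X,Y)=\mathcal W_p\big((W,X),(W,Y)\big),
\]
computed in $C[-1,1]\times C[0,1]$ with the sum of the uniform norms. Finally, a sequence of $W$-measurable processes $X_n$ converges {\it stably} to $X$ in $C[0,\infty)$ exactly when $(W,X_n)$ converges in law to $(W,X)$ in $C(\RR)\times C[0,\infty)$.

\section{An invariance principle for multiple stochastic integrals}

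The next lemma adapts the interpolation argument of \cite{LNP}. We shall need the freedom to choose both the norm and the antisymmetric part of $Q$.

\begin{lemma}\label{stein}
Let $F_1,\dots,F_n$ be centered variables with finite chaos expansions, and let $G$ be a standard Gaussian vector independent of $W$. Let $Q$ be a $W$-measurable matrix, with moments of all orders, such that
\[
Q_{ij}+Q_{ji}=\Gamma(F_i,F_j)+\Gamma(F_j,F_i)-2\delta_{ij}.
\]
Then $\mathcal W_p(F,G)\le\|\,|QG|\,\|_p$ for every $p>1$ and every norm $|\cdot|$ on $\RR^n$.
\end{lemma}

\begin{proof}
Put $F_\theta=F\sin\theta+G\cos\theta$ for $0\le\theta\le\pi/2$, and let $\varphi\in C_c^\infty(\RR^n)$. By \eqref{ibp}, Gaussian integration by parts in $G$, and the symmetry of the Hessian,
\begin{align*}
\frac d{d\theta}E[\varphi(F_\theta)]
&=\sin\theta\cos\theta\sum_{i,j}E\big[(\Gamma(F_i,F_j)-\delta_{ij})\partial_{ij}\varphi(F_\theta)\big]\\
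&=\sin\theta\cos\theta\sum_{i,j}E\big[Q_{ij}\partial_{ij}\varphi(F_\theta)\big]
=\sin\theta\,E[QG\cdot\nabla\varphi(F_\theta)].
\end{align*}
So the laws of $F_\theta$ form a weakly continuous solution of the continuity equation with velocity $v_\theta(x)=\sin\theta\,E[QG\mid F_\theta=x]$, and $\int E|v_\theta(F_\theta)|^pd\theta<\infty$. Under these conditions the superposition principle \cite[Theorem 8.2.1]{AGS} provides a random absolutely continuous curve $\omega$ such that $\dot\omega_\theta=v_\theta(\omega_\theta)$ and each $\omega_\theta$ has the law of $F_\theta$. By the inequalities of Minkowski and Jensen,
\[
\big\|\,|\omega_{\pi/2}-\omega_0|\,\big\|_p\le\int_0^{\pi/2}\big\|\,|v_\theta(F_\theta)|\,\big\|_p\,d\theta\le\big\|\,|QG|\,\big\|_p.\qedhere
\]
\end{proof}

For $x\in\RR^d$ and $u\in\RR$, write $x+u=(x_1+u,\dots,x_d+u)$, $\max x=\max_ix_i$ and $\diam x=\max x-\min x$. Call a function $\psi$ on $\RR^d$ {\it invariant} if $\psi(x+u)=\psi(x)$ for all $u$, and in that case put
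\[
[\psi]=\|\psi\one_{\{0<\max x\le1\}}\|,\qquad\text{so that}\qquad\|\psi\one_{\{s<\max x\le t\}}\|^2=(t-s)[\psi]^2.
\]
The following theorem says that a martingale built from invariant kernels is close to a Brownian motion independent of $W$, provided no dyadic scale carries much of its variance.

\begin{theorem}\label{inv}
For $2\le d\le q$, let $\psi_d$ be a symmetric invariant function on $\RR^d$ that vanishes when $\diam x>1$. Let
\[
M(t)=\sum_{d=2}^qI_d\big(\psi_d\one_{\{0<\max x\le t\}}\big).
\]
Assume that, for some $\eps>0$,
\begin{itemize}
\item[(i)] $E[M(1)^2]=1$;
\item[(ii)] $[\psi_d\one_{\{2^{-k-1}<\diam x\le2^{-k}\}}]^2\le\eps$ for all $d$ and all $k\ge0$.
\end{itemize}
Then $\dd_p(M,B)\le C_{p,q}\sqrt\eps$ for every $p\ge1$, where $B$ is a Brownian motion independent of $W$.
\end{theorem}

\begin{proof}
We may assume $p\ge8$ and, by \eqref{kol}, $\eps\le\frac12$. Brownian rescaling of $[-1,1]$ onto $[0,1]$ replaces $\psi_d(x)$ by $2^{(d-1)/2}\psi_d(2x)$, which preserves the hypotheses. It is therefore enough to compare $X=(X^1,X^2)=(W,M)$ with a planar Brownian motion in $C([0,1];\RR^2)$.

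\medskip\noindent{\it Step 1. Contractions.}
Put $\psi_1=1$. Fix $l\ge0$ and $n=2^l$, and for $i\in\mathbb Z$ let
\[
h_i=\sqrt n\,\one_{((i-1)/n,\,i/n]},\qquad f_{d,i}(x)=\psi_d(x)h_i(\max x).
\]
For each $d$ the kernels $f_{d,i}$ are orthogonal and have norm at most $1$. We first show that, for $1\le r<d$, the operator $L^2(\RR^r)\to L^2(\RR^{d-r})$ with kernel $f_{d,i}$ satisfies
\begin{equation}\label{op}
\|f_{d,i}\|_{\rm op}\le C(l+1)\sqrt\eps.
\end{equation}
Consider the part of $f_{d,i}$ where $2^{-k-1}<\diam x\le2^{-k}$. Its Hilbert--Schmidt norm is at most $\sqrt\eps$, and we use this bound for $k\le l$. For $k>l$, split this part according to the dyadic interval $I$ of length $2^{-k}$ that contains $\max x$. Each piece has squared norm at most $2^{l-k}\eps$, and all its variables lie in the union of $I$ and the preceding interval. The pieces belonging to every second interval thus form a block diagonal operator. Hence the $k$th part has operator norm at most $2(2^{l-k}\eps)^{1/2}$. Summing over $k$ gives \eqref{op}.

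Next we claim that, for $1\le r\le d\wedge d'$ with $r<d\vee d'$,
\begin{equation}\label{row}
\sum_{j:\,|j-i|<n}\|f_{d,i}\otimes_rf_{d',j}\|^2\le C(l+1)^3(\eps+n\eps^2).
\end{equation}
The terms with $|j-i|\le1$ are controlled by \eqref{op}, applied to a kernel of order greater than $r$. Each term depends only on $j-i$, and we may exchange $d$ and $d'$. So it remains to bound the sum over $j-n<i\le j-2$ for a fixed $j$. In these terms the contracted variables are at most $(j-2)/n$. We can therefore replace $f_{d',j}$ by $g=f_{d',j}\one_{\{\diam x>1/n\}}$, and $\|g\|^2\le l\eps$ by (ii). If $r<d$, each term is at most $C(l+1)^2\eps\cdot l\eps$ by \eqref{op}. If $r=d$, Bessel's inequality bounds the whole sum by $\|g\|^2$. This proves \eqref{row}.

\medskip\noindent{\it Step 2. A triangular matrix.}
The Haar basis of $L^2[0,1]$ consists of the constant $1$, of level $0$, and of the functions $(h_{2i-1}-h_{2i})/\sqrt2$ with $n=2^l$ and $1\le i\le n/2$, of level $l\ge1$. Choose $m$ with $2^{-m}\le\eps^2<2^{1-m}$. Let $F$ be the vector of the variables $F_\nu=X^\alpha(h):=\int h\,dX^\alpha$. Here $\nu=(\alpha,h)$, $\alpha\in\{1,2\}$, and $h$ is a Haar function of level $l(\nu)\le m$. These variables are orthonormal. Write $\Sigma(U,U')=\Gamma(U,U')+\Gamma(U',U)-2E[UU']$ and define
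\[
Q_{\nu\nu'}=\Big(\one_{\{l(\nu')<l(\nu)\}}+\tfrac12\one_{\{l(\nu')=l(\nu)\}}\Big)\Sigma(F_\nu,F_{\nu'}).
\]
This matrix satisfies the hypothesis of Lemma \ref{stein}. Let $l(\nu)=l$. The Haar functions of level at most $l$ and the functions $h_1,\dots,h_{2^l}$ are orthonormal bases of the same space. Hence, by \eqref{var} and \eqref{row},
\[
\sum_{\nu'}E[Q_{\nu\nu'}^2]\le\sum_{\alpha=1}^2\sum_{j=1}^{2^l}E\big[\Sigma(F_\nu,X^\alpha(h_j))^2\big]\le C(l+1)^3(\eps+2^l\eps^2).
\]
The left side equals $E[(QG)_\nu^2]$. By hypercontractivity,
\begin{equation}\label{QG}
\|(QG)_\nu\|_p\le C(l+1)^{3/2}(\sqrt\eps+2^{l/2}\eps).
\end{equation}

\medskip\noindent{\it Step 3. The uniform norm.}
Give a vector $z=(z_\nu)$ the uniform norm of the planar path with coordinates $\sum_hz_{(\alpha,h)}\int_0^th$. The primitives of level $l$ are bounded by $2^{-l/2}$ and have nonoverlapping supports. So for a random vector $z$, level $l$ contributes to the $L^p$ norm of the supremum at most
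\[
C2^{-l/2}2^{l/p}\max_{l(\nu)=l}\|z_\nu\|_p\le C2^{-3l/8}\max_{l(\nu)=l}\|z_\nu\|_p.
\]
The Haar coefficients of $X$ and of Brownian motion are bounded in $L^p$. Discarding the levels $l>m$ from their Schauder expansions thus costs $C2^{-3m/8}\le C\eps^{3/4}$. For the remaining levels, Lemma \ref{stein} and \eqref{QG} give
\[
\mathcal W_p(F,G)\le C\sum_{l\le m}2^{-3l/8}(l+1)^{3/2}(\sqrt\eps+2^{l/2}\eps)
\le C\sqrt\eps+C\eps^{3/4}|\log\eps|^{3/2}\le C\sqrt\eps.\qedhere
\]
\end{proof}

\section{Generalized Rosenblatt process}

Fix $\gamma^*\in\partial\Delta$, with coordinates $a_0^*,\dots,a_q^*$, and let $\gamma\in\Delta$. Put
\[
J=\{1\le j\le q:a_j^*=0\},\quad K=\{1,\dots,q\}\setminus J,\quad
\eps=\sum_{0\le i\le q:\ a_i^*=0}a_i,\quad\delta=|\gamma-\gamma^*|.
\]
We write $a_S=\sum_{i\in S}a_i$ and $\bar a_{ij}=(a_i+a_j)/2$. The positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $p$, $q$ and $\gamma^*$. Note that $\eps\le C\delta$. In the lemmas and proofs, $\delta$ is taken sufficiently small.

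We first define the approximating process. Let $\eta=(\eta_j)_{j\in J}$ be a centered Gaussian vector with covariance matrix
\[
R=(R_{ij})_{i,j\in J},\qquad R_{ij}=\frac{2\sqrt{a_ia_j}}{a_i+a_j},
\]
and let $B$ be a Brownian motion, with $\eta$, $B$ and $W$ independent. Set $P=\eta_J/\sqrt{\per R}$.

If $a_0^*>0$, let $Y$ be the process \eqref{Z} of order $|K|$ with exponents $(\gamma_i^*)_{i\in K}$, where $Y(t)=t$ if $K$ is empty. Define
\begin{equation}\label{L1}
L_\gamma(t)=P\,Y(t).
\end{equation}
If $a_0^*=0$, then $K$ is not empty and $\eps=a_0+a_J=1-a_K$. In this case put
\begin{equation}\label{V}
V=\sum_{\substack{S,S'\subset J\\|S|=|S'|}}w_{SS'}\,\frac{\per R_{J\setminus S,J\setminus S'}}{\per R}\,\eta_{S,S'},
\qquad w_{SS'}=\frac{2a_0}{2a_0+a_S+a_{S'}},
\end{equation}
and define
\begin{equation}\label{L2}
L_\gamma(t)=\mu W_t+\sqrt{V-\mu^2}\,B(t),\qquad
\mu=\begin{cases}\sqrt{w_{JJ}}\,P&\text{if }|K|=1,\\0&\text{if }|K|\ge2.\end{cases}
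\end{equation}
Here $w_{JJ}=a_0/\eps$. We need four lemmas. The first shows in particular that $V\ge\mu^2$.

\begin{lemma}\label{lemV}
Let $a_0^*=0$. For $T,T'\subset J$ of equal size, put
\[
\Theta_{TT'}(u)=\per\big(R_{ij}(u^{-\bar a_{ij}}-1)\big)_{i\in T,j\in T'},\qquad
v_{TT'}=\frac{a_0}{\per R}\int_0^1u^{\eps-1}\Theta_{TT'}(u)\,du.
\]
Then $0\le v_{TT'}\le q!$ and
\[
V=\sum_{|T|=|T'|}v_{TT'}\,\eta_{J\setminus T}\,\eta_{J\setminus T'}\ \ge\ v_{\emptyset\emptyset}\,\eta_J^2=w_{JJ}P^2.
\]
\end{lemma}

\begin{proof}
The bound on $v_{TT'}$ follows from $0\le\Theta_{TT'}(u)\le q!\,u^{-a_J}$ and $\per R\ge1$. For $0<u<1$ let $\zeta_j=\sqrt{a_j}\int_u^1y^{-(1+a_j)/2}dB(y)$. These variables have covariances $R_{ij}(u^{-\bar a_{ij}}-1)$, so the vector $\xi_j=u^{a_j/2}(\eta_j+\zeta_j)$ has covariance $R$. We compute
\[
\frac{a_0}{\per R}\int_0^1u^{a_0-1}E[\xi_J^2\mid\eta]\,du
\]
in two ways. By \eqref{wick} and the identity $E[\xi_{S,S'}\mid\eta]=u^{(a_S+a_{S'})/2}\eta_{S,S'}$, it equals $V$. By the expansion $\xi_J=u^{a_J/2}\sum_T\eta_{J\setminus T}\zeta_T$, it equals the sum in the statement. The inequality follows from $E[\xi_J^2\mid\eta]\ge E[\xi_J\mid\eta]^2=u^{a_J}\eta_J^2$.
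\end{proof}

The second lemma is a classical inequality for M\"untz polynomials (see \cite{BEZ}). It matters here that the constant does not deteriorate when exponents come together.

\begin{lemma}\label{muntz}
Let $\Phi(v)=\sum_{i=1}^ne^{-b_iv/2}\Phi_i$, where $b_i>0$ and the $\Phi_i$ lie in a real Hilbert space. Then, for all $v\ge0$,
\[
\|\Phi(v)\|^2\le(b_1+\cdots+b_n)\int_0^\infty\|\Phi(w)\|^2dw.
\]
\end{lemma}

\begin{proof}
By taking coordinates, merging equal exponents and translating, we may assume that $\Phi$ is scalar, the $b_i$ are distinct and $v=0$. Let $(u_k)$ be an orthonormal basis of the span of the exponentials in $L^2(0,\infty)$. Differentiation acts on this span with trace $-\frac12\sum b_i$. Thus $\sum u_k(0)^2=-2\sum\langle u_k',u_k\rangle=\sum b_i$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

For $0<a<1$ let $k_a(y)=c_ay_+^{-(1+a)/2}$, where $c_a^{-2}=\mathrm B(\frac{1-a}2,a)\ge1/a$ and $\mathrm B$ is the Beta function. Abbreviate $k_i=k_{a_i}$, $c_i=c_{a_i}$ and $\kappa_{i,s}=k_i(s-\cdot)$. The substitution $y=uz$ gives, for $u>0$,
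\begin{equation}\label{rho}
\int_\RR k_i(y)k_j(y+u)\,dy=\rho_{ij}u^{-\bar a_{ij}},\qquad\rho_{ij}=c_ic_j\mathrm B\Big(\frac{1-a_i}2,\bar a_{ij}\Big),\qquad\rho_{ii}=1.
\end{equation}
From \eqref{iso} and \eqref{rho} we obtain the normalization, as in \cite[Lemma 4.3]{BN}:
\begin{equation}\label{N}
Z_\gamma(t)=N\,I_q\Big(\int_0^t\bigotimes_{i=1}^q\kappa_{i,s}\,ds\Big),\qquad N^2=\frac{a_0(1+a_0)}{2\per\rho}\le a_0.
\end{equation}

\begin{lemma}\label{lemrho}
The entries of $\rho$ are bounded, and the following hold.
\begin{itemize}
\item[(a)] For $i,j\in J$, $c_j^2=a_j(1+O(\eps))$ and $\rho_{ij}=R_{ij}+O(\eps)$.
\item[(b)] For $i,i'\in K$ and $j,j'\in J$, $\rho_{ij}\rho_{j'i'}=O(\eps)$.
\item[(c)] $\per\rho=\per R\cdot\per\rho_{K,K}\cdot(1+O(\eps))$.
\item[(d)] If $a_0^*=0$ and $K=\{i\}$, then $c_i^2=\frac\eps2(1+O(\eps))$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\mathrm B(x,y)=(1/x+1/y)g(x,y)$, where $g$ is smooth and positive on $[0,1]^2$ and equals $1$ on the axes. This gives (a), (d) and, for all $1\le i,j\le q$,
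\begin{equation}\label{size}
c_i^2\asymp a_i(1-a_i),\qquad\rho_{ij}\asymp\frac{\sqrt{a_ia_j}}{a_i+a_j}\sqrt{\frac{1-a_j}{1-a_i}}.
\end{equation}
If none of $a_1^*,\dots,a_q^*$ equals $1$, all entries are bounded, and those linking $J$ with $K$ are $O(\sqrt\eps)$. Otherwise $K=\{i\}$ and $1-a_i=\eps$. Then, for $j\in J$, we have $\rho_{ij}\asymp\sqrt{a_j/\eps}\le1$ and $\rho_{ji}\asymp\sqrt{a_j\eps}\le\eps$. This proves boundedness and (b). A permutation that does not preserve $K$ sends some index from $K$ to $J$ and some index from $J$ to $K$. So (c) follows from (a) and (b), since both permanents on the right are at least $1$.
\end{proof}

The last lemma is a martingale approximation. For $\phi\ge0$ on $\RR^d$, define the invariant function $\Psi\phi(x)=\int_\RR\phi(s-x)\,ds$. Substituting $y=s-x$ and then integrating in $s$, we find
\begin{equation}\label{long}
\int_{\{0<\max x\le1\}}\Psi\phi(x)\,\Psi\phi'(x)\,dx=\int_\RR\int_{\RR^d}\phi(y)\phi'(y+u)\,dy\,du.
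\end{equation}
For $A\subset\{1,\dots,q\}$ put
\[
\phi_A(y)=\prod_{i\in A}k_i(y_i),\quad\phi_A^\nr=\phi_A\one_{\{\max y\le1\}},\quad
\hat\psi_A=\Psi\phi_A^\nr,\quad\psi_A=(\Psi\phi_A)\one_{\{\diam x\le1\}}.
\]

\begin{lemma}\label{mart}
Suppose $a_A\ge\frac12$. Then $[\hat\psi_A]<\infty$ and, for $0\le t<t'\le1$,
\[
\Big\|\int_t^{t'}\phi_A^\nr(s-\cdot)\,ds-\hat\psi_A\one_{\{t<\max x\le t'\}}\Big\|\le C(t'-t)^{1/4}.
\]
If $|A|\ge2$, then also $[\psi_A-\hat\psi_A]\le C$.
\end{lemma}

\begin{proof}
Let $b=1-a_A$ and $\phi_l=\phi_A\one_{\{2^{-l-1}<\max y\le2^{-l}\}}$ for $l\in\mathbb Z$. By \eqref{long} and homogeneity, $[\Psi\phi_l]^2=2^{-lb}[\Psi\phi_0]^2$. By positivity, \eqref{long} and \eqref{rho},
\[
\sum_{l\ge0}[\Psi\phi_l]^2\le[\hat\psi_A]^2\le\int_{-1}^1|u|^{b-1}du=\frac2b.
\]
Hence $[\Psi\phi_0]^2\le2(1-2^{-b})/b\le2$, and $[\Psi\phi_l]\le2$ for all $l\ge-1$.

The functions $\int_t^{t'}\phi_l(s-\cdot)ds$ and $(\Psi\phi_l)\one_{\{t<\max x\le t'\}}$ both have squared norm at most $(t'-t)[\Psi\phi_l]^2$; for the first this follows from \eqref{long}. Both lie between $0$ and $\Psi\phi_l$, and they agree unless $\max x$ belongs to $[t-2^{-l},t]\cup[t'-2^{-l},t']$. Their distance is therefore at most $4\min(t'-t,2^{-l})^{1/2}$. Summing over $l\ge0$ proves the first estimate.

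For the second, note that $\psi_A-\hat\psi_A=\Psi(\phi_A\one_{\{\diam y\le1<\max y\}})$. If $\diam y\le1$ and $\max y>2$, then $\min y>1$ and $\phi_A(y)\le(\min y)^{-5/4}$, because $|A|+a_A\ge\frac52$. Thus
\[
0\le\psi_A-\hat\psi_A\le\Psi\phi_{-1}+4\cdot\one_{\{\diam x\le1\}},
\]
and the claim follows.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $q\ge2$, $1<p<\infty$ and $\gamma^*\in\partial\Delta$, and define $L_\gamma$ by \eqref{L1} or \eqref{L2}. Then
\begin{equation}\label{upper}
\dd_p(Z_\gamma,L_\gamma)\le C|\gamma-\gamma^*|^{1/2}\qquad\text{for all }\gamma\in\Delta.
\end{equation}
If $\gamma^*$ belongs to an open face, then for all $\gamma\in\Delta$ near $\gamma^*$,
\begin{equation}\label{lower}
\dd_p(Z_\gamma,L_\gamma)\ge c\,\dist(\gamma,\partial\Delta)^{1/2}.
\end{equation}
\end{theorem}

The situation of \cite[Theorem 4.4]{BN} is the case $J=\{1\}$, $a_0^*>0$, where $L_\gamma=\eta_1Y$.

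\begin{proof}
The left side of \eqref{upper} is bounded on $\Delta$ by \eqref{kol}, so we may assume that $\delta$ is small. For processes in the first $q$ chaoses that start at $0$, write $X\simeq X'$ if the increments of $X-X'$ on $[0,1]$ have $L^2$ norm at most $C\sqrt\delta\,|t-s|^{1/4}$. By \eqref{kol}, this implies $\dd_p(X,X')\le C\sqrt\delta$. There are six steps.

\medskip\noindent{\it Step 1. Splitting the kernels.}
Say that a family of functions $(u_s)_{0\le s\le1}$ has {\it type} $(\lambda,b)$, with $b\ge0$, if $\int|u_su_{s'}|\le\lambda|s-s'|^{-b}$. If families $u_i$ have types $(\lambda_i,b_i)$ and $\sum b_i<1$, then expanding the square gives
\begin{equation}\label{type}
\Big\|\int_t^{t'}\bigotimes_iu_{i,s}\,ds\Big\|^2\le\frac{2\prod_i\lambda_i}{1-\sum_ib_i}\,(t'-t),\qquad0\le t<t'\le1.
\end{equation}
Let $e_i(x)=\sqrt{a_i}\,|x|^{-(1+a_i)/2}\one_{\{x<-1\}}$. These are unit vectors, and $\langle e_i,e_j\rangle=R_{ij}$ for $i,j\in J$. In this proof we take $\eta_j=W(e_j)$. This vector has the required law and is independent of the restriction of $W$ to $[-1,\infty)$.

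Split $\kappa_{i,s}$ into a near part and a far part,
\[
\kappa_{i,s}^\nr=\kappa_{i,s}\one_{[s-1,s)},\qquad\kappa_{i,s}^\fr=\kappa_{i,s}\one_{(-\infty,s-1)}=c_ia_i^{-1/2}e_i(\cdot-s).
\]
They have types $(1,a_i)$ and $(1,0)$. For $j\in J$,
\begin{equation}\label{shift}
1\ge\langle e_j(\cdot-s),e_j\rangle\ge a_j\int_1^\infty(y+s)^{-1-a_j}dy\ge1-a_j.
\end{equation}
Together with Lemma \ref{lemrho}(a), this shows that
\begin{equation}\label{split}
\kappa_{j,s}=e_j+\kappa_{j,s}^\nr+r_{j,s},\qquad\text{where $r_j$ has type }(C\eps,0).
\end{equation}

\medskip\noindent{\it Step 2. The case $a_0^*>0$.}
Fix $b>0$ with $qb\le a_0^*/2$ and $b<a_i^*$ for all $i\in K$. For $j\in J$ we have $k_j\le(c_j/c_b)k_b$ on $(0,1]$, so $\kappa_j^\nr$ has type $(C\eps,b)$. For $i\in K$, let $\kappa_{i,s}^*=k_{a_i^*}(s-\cdot)$. The mean value theorem gives $|k_i-k_{a_i^*}|\le C\delta(k_{a_i^*-b}+k_{a_i^*+b})$, so $\kappa_i-\kappa_i^*$ has type $(C\delta^2,a_i^*+b)$. By Lemma \ref{lemrho}(c), $N=N^*(\per R)^{-1/2}(1+O(\delta))$, where $N^*$ is the constant \eqref{N} for $Y$. We expand the tensor product in \eqref{N} and apply \eqref{type}, in which the denominator is always at least $a_0^*/2$. This gives
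\[
Z_\gamma(t)\simeq\frac{N^*}{\sqrt{\per R}}\,I_q\Big(\bigotimes_{j\in J}e_j\otimes\int_0^t\bigotimes_{i\in K}\kappa_{i,s}^*\,ds\Big).
\]

It remains to make the two groups of factors independent. Let $\Pi$ be the orthogonal projection onto the span $\mathcal E$ of the $e_j$, $j\in J$. It is defined on all functions that are square integrable on $(-\infty,-1)$. Lemma \ref{muntz}, applied to $e^{v/2}f(-e^v)$, gives $|f(x)|\le\sqrt\eps\,|x|^{-1/2}\|f\|$ for $f\in\mathcal E$. Hence
\[
\|\Pi\kappa_{i,s}^*\|\le\sqrt\eps\int_1^\infty x^{-1-a_i^*/2}dx\le C\sqrt\eps,\qquad i\in K.
\]
Let $Y^\perp$ be defined like $Y$, with each $\kappa_{i,s}^*$ replaced by $\kappa_{i,s}^*-\Pi\kappa_{i,s}^*$. By \eqref{type} and \eqref{fact}, $Z_\gamma\simeq PY^\perp$.

Take an independent copy $\widetilde W$ of $W$ and put $W'(h)=W(h-\Pi h)+\widetilde W(\Pi h)$. Then $W'$ is a Brownian motion independent of $\eta$, and it coincides with $W$ on $[-1,\infty)$. Let $Y'$ be the process $Y$ built from $W'$. The process $Y^\perp$ is the same whether built from $W$ or from $W'$, so \eqref{type} gives $PY^\perp\simeq PY'$. Since $(W',PY')$ has the law of $(W,L_\gamma)$, we obtain \eqref{upper}.

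\medskip\noindent{\it Step 3. The case $a_0^*=0$: reduction to a martingale.}
Now $N^2\le a_0\le\eps$. Expand \eqref{N} using \eqref{split} for $j\in J$, and $\kappa_i=\kappa_i^\nr+\kappa_i^\fr$ for $i\in K$. Apply \eqref{type} with the types of Step 1. The denominator is always at least $a_0$, so a term containing some $r_j$ is $\simeq0$. In a term containing $\kappa_i^\fr$ with $i\in K$, the denominator is at least $a_i\ge c$, so this term is also $\simeq0$. The other terms factor by \eqref{fact}, since the near parts are supported in $[-1,1]$. By Lemma \ref{mart},
\[
Z_\gamma(t)\simeq N\sum_{T\subset J}\eta_{J\setminus T}\,I_{|T\cup K|}\big(\hat\psi_{T\cup K}\one_{\{0<\max x\le t\}}\big).
\]
An integral of order one occurs only if $K=\{i\}$ and $T=\emptyset$. Then $\hat\psi_K$ is the constant $2c_i/\eps$, and by Lemma \ref{lemrho}(c),(d) the corresponding term is $(1+O(\eps))\mu W_t$. Let $\widehat M$ be the sum of all the terms with $|T\cup K|\ge2$, and let $M$ be the same sum with $\psi_{T\cup K}$ in place of $\hat\psi_{T\cup K}$. The second part of Lemma \ref{mart} gives
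\begin{equation}\label{red}
Z_\gamma\simeq\mu W+M.
\end{equation}
Let $\sigma^2=E[M(1)^2\mid\eta]$ and $\hat\sigma^2=E[\widehat M(1)^2\mid\eta]$. The same lemma and the triangle inequality give
\begin{equation}\label{sig}
|\sigma-\hat\sigma|\le C\sqrt\eps\sum_{S\subset J}|\eta_S|.
\end{equation}

\medskip\noindent{\it Step 4. The conditional variance.}
Put $\chi_{ij}(u)=\int k_i(y)k_j(y+u)\one_{\{y\le1,\,y+u\le1\}}dy$, so that $\chi_{ij}(-u)=\chi_{ji}(u)$. By \eqref{iso} and \eqref{long},
\[
\hat\sigma^2=\sum_{|T|=|T'|\ge2-|K|}\hat v_{TT'}\,\eta_{J\setminus T}\,\eta_{J\setminus T'},\qquad
\hat v_{TT'}=N^2\int_{-1}^1\sum_\pi\prod_{i\in T\cup K}\chi_{i\pi(i)}(u)\,du,
\]
where $\pi$ runs over the bijections $T\cup K\to T'\cup K$. For $0<u<1$ we have $0\le\chi_{ij}(u)\le\rho_{ij}u^{-\bar a_{ij}}$. For $0<u\le\frac12$,
\[
\frac{c_ic_j}{\bar a_{ij}}\le\rho_{ij}u^{-\bar a_{ij}}-\chi_{ij}(u)=\int_{1-u}^\infty k_i(y)k_j(y+u)\,dy\le2^{\bar a_{ij}}\frac{c_ic_j}{\bar a_{ij}}.
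\]
So in this range, by Lemma \ref{lemrho}(a),
\[
u^{\bar a_{ij}}\chi_{ij}(u)=\begin{cases}R_{ij}(1-u^{\bar a_{ij}})+O(\eps)&\text{if }i,j\in J,\\ \rho_{ij}+O(u^c)&\text{if }i,j\in K.\end{cases}
\]
For every $\pi$ we have $\sum_i\bar a_{i\pi(i)}\le1-a_0$. The bijections with $\pi(K)\ne K$ therefore contribute $O(\eps u^{a_0-1})$, by Lemma \ref{lemrho}(b). It follows that
\[
\sum_\pi\prod_i\chi_{i\pi(i)}(\pm u)=\per(\rho_{K,K})\,u^{\eps-1}\Theta_{TT'}(u)+O\big((\eps+u^c)u^{a_0-1}\big).
\]
This also holds for $\frac12<u<1$, where all the terms are bounded. We integrate and use \eqref{N} and Lemma \ref{lemrho}(c), obtaining $\hat v_{TT'}=v_{TT'}+O(\eps)$. The only term of Lemma \ref{lemV} that can be missing from $\hat\sigma^2$ is the one with $T=T'=\emptyset$. It is missing exactly when $|K|=1$, and it then equals $\mu^2$. Hence $\|\hat\sigma^2-(V-\mu^2)\|_p\le C\eps$. With \eqref{sig} and $|\sqrt x-\sqrt y|\le|x-y|^{1/2}$, this yields
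\begin{equation}\label{sigV}
\big\|\sigma-\sqrt{V-\mu^2}\big\|_p\le C\sqrt\eps.
\end{equation}

\medskip\noindent{\it Step 5. Application of Theorem \ref{inv}.}
The integrals in $M$ involve only the restriction of $W$ to $[-1,1]$, which is independent of $\eta$. Given $\eta$, the process $M$ thus has the form of Theorem \ref{inv}, with kernels
\[
\psi_d=N\sum_{T:\,|T\cup K|=d}\eta_{J\setminus T}\,\tilde\psi_{T\cup K}.
\]
Give the set $\Lambda=\{\omega\in\RR^d:\max\omega=0,\ \min\omega=-1\}$ its $(d-2)$-dimensional Hausdorff measure. In the coordinates $x=t+r\omega$ we have $\max x=t$, $\diam x=r$ and $dx=r^{d-2}dt\,dr\,d\omega$. Define $\Phi(v)\in L^2(\Lambda)$ by $\Phi(v)(\omega)=r^{(d-1)/2}\psi_d(r\omega)$ with $r=e^{-v}$. Then
\[
[\psi_d\one_{\{e^{-v'}<\diam x\le e^{-v}\}}]^2=\int_v^{v'}\|\Phi(w)\|^2dw,\qquad0\le v<v'\le\infty.
\]
For $|A|=d$, the function $\Psi\phi_A$ is homogeneous of degree $1-(d+a_A)/2$. Consequently $\Phi(v)=\sum_Te^{-b_Tv/2}\Phi_T$ with $b_T=1-a_{T\cup K}\in(0,\eps]$, and $\Phi_T\in L^2(\Lambda)$ because $[\psi_{T\cup K}]<\infty$. Lemma \ref{muntz} now gives
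\[
\|\Phi(v)\|^2\le2^q\eps[\psi_d]^2\le2^q\eps\sigma^2.
\]
So for every value of $\eta$ with $\sigma>0$, the process $M/\sigma$ satisfies the hypotheses of Theorem \ref{inv} with $2^q\eps$ in place of $\eps$. If $\sigma=0$, then $M=0$. We apply that theorem for each value of $\eta$ and average, using the convexity of $\mathcal W_p^p$:
\[
\dd_p(\mu W+M,\ \mu W+\sigma B)\le C\sqrt\eps\,\big\|1+|\mu|+\sigma\big\|_p\le C\sqrt\eps.
\]
Combined with \eqref{red} and \eqref{sigV}, this proves \eqref{upper}.

\medskip\noindent{\it Step 6. The lower bound.}
On an open face, $L_\gamma$ is $\eta_jY$ or $B$, and $\eps\asymp\dist(\gamma,\partial\Delta)$. Let $H_q$ be the Hermite polynomial with $H_q(W_1)=I_q(\one_{[0,1]^q})$. Then $E[L_\gamma(1)H_q(W_1)]=0$ by independence. On the other hand $N^2\asymp a_0$, so by \eqref{size},
\[
E[Z_\gamma(1)H_q(W_1)]=q!\,N\int_0^1\prod_{i=1}^q\frac{2c_i\,s^{(1-a_i)/2}}{1-a_i}\,ds\ge c\sqrt{a_0a_1\cdots a_q}\ge c\sqrt\eps.
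\]
All the variables involved have bounded moments of every order. By H\"older's inequality, the two expectations differ by at most $C\dd_p(Z_\gamma,L_\gamma)$. This proves \eqref{lower}.
\end{proof}

\begin{corollary}\label{all}
Let $\gamma\to\gamma^*\in\partial\Delta$ along a sequence.
\begin{itemize}
\item[(a)] Suppose that $a_i/a_j$ converges in $[0,\infty]$ whenever $a_i^*=a_j^*=0$. Then $R$ and $w$ converge, and $Z_\gamma$ converges stably in $C[0,\infty)$ to the process $L$ given by \eqref{L1} or \eqref{L2} with their limiting values (only $R$ is involved if $a_0^*>0$). Every subsequential limit at $\gamma^*$ is of this form.
\item[(b)] In general, $Z_\gamma$ converges stably if and only if $P$ converges in law (when $a_0^*>0$) or $(\mu,V)$ converges in law (when $a_0^*=0$).
\item[(c)] The limit law is the same for all sequences tending to $\gamma^*$ if and only if $\gamma^*$ belongs to an open face.
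\end{itemize}
\end{corollary}

\begin{proof}
Suppose that $P$, respectively $(\mu,V)$, converges in law. Then $(W,L_\gamma)$ has a limit in law $(W,L)$. By \eqref{upper}, $(W,Z_\gamma)$ has the same limit in $C[-1,1]\times C[0,1]$. The pair $(W_{r\cdot},Z_\gamma(r\cdot))$ has the law of $(r^{1/2}W,r^{(1+a_0)/2}Z_\gamma)$, and $(W,L)$ scales in the same way with $a_0^*$. So the convergence holds on all compact intervals, and it is stable.

The entries of $R$ and $w$ extend continuously to ratios in $[0,\infty]$, and every sequence has a subsequence along which the ratios converge. This proves (a) and the sufficiency in (b). For the necessity, note that any subsequential limit $(W,L)$ determines $P=L(1)/Y(1)$ in the first case. In the second case it determines $\mu$ as the covariation of $L$ and $W$ on $[0,1]$, and $V$ as the quadratic variation of $L$.

On an open face, $L_\gamma$ does not depend on $\gamma$. At any other boundary point we exhibit two limits with different fourth moments. Let $m=|J|$. If $a_0^*>0$, then $m\ge2$. Making all ratios of distinct $a_j$, $j\in J$, tend to $0$ or $\infty$ gives $E[P^4]=3^m$. Taking these $a_j$ equal gives $E[P^4]=\sum_r\binom mr^2\binom{2r}r>\sum_r\binom mr2^r=3^m$. If $a_0^*=0$, then $m\ge1$ and $E[L(1)^4]=3E[V^2]$. Letting $a_0/a_j\to0$ for all $j\in J$ gives $V=1$. Letting $a_j/a_0\to0$ for all $j\in J$ gives $V=P^2$ by \eqref{wick}, and $E[P^4]>1$.
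\end{proof}

\begin{corollary}\label{clt}
For any sequence of points $\gamma\in\Delta$, the following are equivalent:
\begin{itemize}
\item[(i)] $a_0/\min_{1\le i\le q}a_i\to0$;
\item[(ii)] $Z_\gamma$ converges stably to a Brownian motion independent of $W$;
\item[(iii)] $Z_\gamma(1)$ converges in law to $N(0,1)$.
\end{itemize}
\end{corollary}

\begin{proof}
By passing to subsequences, we may assume that $\gamma\to\gamma^*\in\overline\Delta$ and that all ratios converge. Under (i), $a_0^*=0$ and $w_{SS'}\to0$ unless $S=S'=\emptyset$. Thus $V=1$ and $\mu=0$ in the limit, which gives (ii). Clearly (ii) implies (iii).

Assume (iii), so that $E[Z_\gamma(1)^4]\to3$. A multiple integral of unit variance has fourth moment at least $3$, with strict inequality if its order is at least two (see \cite[Section 5.2]{NP}). This excludes the limits \eqref{L1}. It also excludes $\gamma^*\in\Delta$, where $Z_\gamma(1)\to Z_{\gamma^*}(1)$ in $L^2$ by Step 2 with $J=\emptyset$. Hence $a_0^*=0$. In the limit $E[V^2]=E[V]=1$, so $V=1$. For $j\in J$, every term of \eqref{V} has nonnegative covariance with $\eta_j^2$, and the term $S=S'=\{j\}$ contributes at least $2w_{\{j\}\{j\}}/q!$. Therefore $a_0/(a_0+a_j)\to0$ for all $j\in J$, which is (i).
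\end{proof}

We close by returning to the situation of \cite{BN}, where Remark 2 gives the bound $C\sqrt{a_1}$ for the distance
\[
D_\gamma=\sup\big\{|E[\varphi(Z_\gamma(1))]-E[\varphi(L_\gamma(1))]|:\ \varphi\in C^3,\ \|\varphi''\|_\infty\le1,\ \|\varphi'''\|_\infty\le1\big\}.
\]
This distance does not involve $W$, and its size depends on the parity of $q$.

\begin{proposition}\label{parity}
Let $a_1\to0$ with $\gamma_2,\dots,\gamma_q$ fixed. Then $D_\gamma\asymp\sqrt{a_1}$ if $q$ is even, and $D_\gamma=O(a_1)$ if $q$ is odd.
\end{proposition}

\begin{proof}
Here $J=\{1\}$ and $\eps=a_1$, and we evaluate all processes at time $1$. Both variables are centered, so we may assume $\varphi'(0)=0$, and then $|\varphi'(x)|\le|x|$. Thus $D_\gamma\le C\sqrt\eps$ by \eqref{upper}.

Let $q$ be even. The product formula writes $E[Z_\gamma^3]$ as $N^3$ times a sum of positive integrals over $[0,1]^3$. These are indexed by the pairings of three copies of $\{1,\dots,q\}$ with $q/2$ pairs between any two copies. By \eqref{rho}, a pair $(i,j)$ contributes a factor of at least $\min(\rho_{ij},\rho_{ji})$. Choose a pairing that joins two of the three indices equal to $1$. Exactly one of its pairs links $J$ with $K$, so \eqref{size} gives $E[Z_\gamma^3]\ge c\sqrt\eps$. The function $g(x)=\sin\lambda x-\lambda x+\lambda^3x^3/6$ is odd, so $E[g(L_\gamma)]=0$. Since $|g'(x)|\le\lambda^5x^4$, \eqref{upper} gives $|E[g(Z_\gamma)]|\le C\lambda^5\sqrt\eps$. Hence
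\[
|E[\sin\lambda Z_\gamma]-E[\sin\lambda L_\gamma]|\ge(c\lambda^3-C\lambda^5)\sqrt\eps,
\]
and it suffices to fix a small $\lambda>0$.

Let $q$ be odd. We use the notation of Step 2 in the proof of Theorem \ref{main}. By \eqref{shift}, $\Pi\kappa_{1,s}=(1+O(\eps))e_1$, while $\kappa_1-\Pi\kappa_1=\kappa_1^\nr+(r_1-\Pi r_1)$ is a sum of two families of type $(C\eps,b)$. For $i\ge2$, $\Pi\kappa_{i,s}$ is $e_1$ times a scalar of size $O(\sqrt\eps)$. Also $N=N^*(1+O(\eps))$. Expanding and keeping the terms with at most one small factor, we get from \eqref{type} and \eqref{fact} that, in $L^2(\Omega)$,
\[
Z_\gamma=\eta_1Y^\perp+U_1+(\eta_1^2-1)U_2+O(\eps),\qquad
\eta_1Y'=\eta_1Y^\perp+\eta_1\widetilde W(e_1)U_2+O(\eps).
\]
Here $U_1$ and $U_2$ are multiple integrals of orders $q$ and $q-2$ with respect to the restriction of $W$ to $\mathcal E^\perp$, and their $L^2$ norms are $O(\sqrt\eps)$. Changing the sign of that restriction fixes $\eta_1$, $\widetilde W$ and $Y^\perp$, and changes the signs of $U_1$ and $U_2$. So the terms of first order in $U_1,U_2$ in Taylor's formula at $\eta_1Y^\perp$ have mean zero. Both $E[\varphi(Z_\gamma)]$ and $E[\varphi(\eta_1Y')]$ therefore equal $E[\varphi(\eta_1Y^\perp)]+O(\eps)$.
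\end{proof}

\medskip\noindent{\bf Remark 1.}
For $q=2$, Corollary \ref{all} gives the corner limits of \cite[Theorems 2.3 and 2.4]{BT}. At $(-\frac12,-\frac12)$ the limit is $t(\eta_1\eta_2-R_{12})/(1+R_{12}^2)^{1/2}$. At $(-\frac12,-1)$, if $a_0/(a_0+a_1)\to\theta$, it is $\sqrt\theta\,\eta_1W+\sqrt{1-\theta}\,B$. The stable form shows that one of the two Brownian motions found there is the driving noise itself.

\medskip\noindent{\bf Remark 2.}
Two earlier statements need to be qualified. Theorem 4.5 in the May 2017 preprint version of \cite{BN} asserts a Brownian limit when $a_0\to0$ and the $\gamma_i$ stay away from $-1$. For $q\ge3$ the exponents must also not approach $-\frac12$ too quickly, and Corollary \ref{clt} gives the exact condition. For example, if $q=3$, $a_0=n^{-1}$, $a_1=n^{-2}$ and $a_2=a_3$, the limit is $|\eta_1|B$. Also, Section 1.3 of the preprint \cite{AET} states the rate $a_1$ for smooth test functions when $q=2$, both at the corner $(-\frac12,-\frac12)$ and on the side $a_1=0$. On the side, Proposition \ref{parity} and its proof show that the rate is $\sqrt{a_1}$.

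\medskip\noindent{\bf Remark 3.}
The lower bound \eqref{lower} is proved on the open faces, which form a dense open subset of $\partial\Delta$. At the other boundary points the upper bound \eqref{upper} holds, but we do not claim that it is always attained.

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e: {\it Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, second edition, 2008.

\bibitem{AT} H. Araya and C. A. Tudor: Behavior of the Hermite sheet with respect to the Hurst index. {\it Stoch. Proc. Appl.} {\bf 129}, 2019.

\bibitem{AAPS} B. Arras, E. Azmoodeh, G. Poly and Y. Swan: A bound on the 2-Wasserstein distance between linear combinations of independent random variables. arXiv:1704.01376.

\bibitem{AET} E. Azmoodeh, P. Eichelsbacher and C. Th\"ale: Optimal Variance--Gamma approximation on the second Wiener chaos. arXiv:2106.16018.

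\bibitem{BT} S. Bai and M. S. Taqqu: Behavior of the generalized Rosenblatt process at extreme critical exponent values. {\it Ann. Probab.} {\bf 45}, no. 2, 1278--1324, 2017.

\bibitem{BN} D. Bell and D. Nualart: Noncentral limit theorem for the generalized Rosenblatt process. arXiv:1705.02377, May 2017 (we use the numbering of this version). Published as: Noncentral limit theorem for the generalized Hermite process. {\it Electron. Commun. Probab.} {\bf 22}, no. 66, 1--13, 2017.

\bibitem{BEZ} P. Borwein, T. Erd\'elyi and J. Zhang: M\"untz systems and orthogonal M\"untz--Legendre polynomials. {\it Trans. Amer. Math. Soc.} {\bf 342}, 523--542, 1994.

\bibitem{CL} Z. Chen and X.-D. Li: Rate of convergence for the Wiener--It\^o chaos in $W_p$ for $1\le p<\infty$. arXiv:2611.11408.

\bibitem{Ga} R. E. Gaunt: Stein factors for variance-gamma approximation in the Wasserstein and Kolmogorov distances. arXiv:2008.06088.

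\bibitem{LNP} M. Ledoux, I. Nourdin and G. Peccati: Stein's method, logarithmic Sobolev and transport inequalities. {\it Geom. Funct. Anal.} {\bf 25}, 256--306, 2015.

\bibitem{MT} M. Maejima and C. A. Tudor: Selfsimilar processes with stationary increments in the second Wiener chaos. {\it Probab. Math. Statist.} {\bf 32}, no. 1, 167--186, 2012.

\bibitem{NP} I. Nourdin and G. Peccati: {\it Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.

\bibitem{Nu} D. Nualart: {\it The Malliavin Calculus and Related Topics}. Springer, second edition, 2006.

\bibitem{Ta} M. S. Taqqu: Weak convergence to fractional Brownian motion and to the Rosenblatt process. {\it Z. Wahrsch. Verw. Gebiete} {\bf 31}, 287--302, 1975.

\bibitem{Vi} C. Villani: {\it Optimal Transport: Old and New}. Springer, 2009.

\end{thebibliography}
\end{document}
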